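\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
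\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{On quantum vertex algebras of FRT-type for arbitrary $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With every pair of invertible solutions of the Yang--Baxter equation over $\CC(z)[[h]]$ we associate an $h$-adic weak quantum vertex algebra whose equivariant $\phi$-coordinated quasi modules are precisely the FRT-operators. This extends theorems of Bagnoli, Butorac and Ko\v{z}i\'{c} on the type $A$ trigonometric and the eight-vertex $R$-matrix. It needs no unitarity, no locality axiom and no modified notion of module. For scalar multiples of meromorphic $R$-matrices we show that either the algebra has a faithful module or every FRT-operator has square zero. Finally, we determine the classical limit and the Hilbert series for the trigonometric and elliptic $R$-matrices of type $A$, in every rank and every normalization congruent to $1$ modulo $h$. The eight-vertex normalization used so far turns out to be a degenerate one.
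\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

In the {\em quantum vertex algebras} of Etingof and Kazhdan \cite{EK} and Li \cite{Li}, locality is replaced by {\em $\Sc$-locality}, which is controlled by a solution of the Yang--Baxter equation. Algebras with a multiplicative spectral parameter enter this theory through Li's {\em $\phi$-coordinated modules} \cite{Liphi} and their equivariant version \cite{LiG,JKLT}; see \cite{K} for the quantum affine algebra of type $A$.

Bagnoli and Ko\v{z}i\'{c} \cite{BK} used the Yang $R$-matrix to construct quantum vertex algebras whose $\Sc$-locality is a single relation of Faddeev--Reshetikhin--Takhtajan type \cite{FRT}. Bagnoli, Butorac and Ko\v{z}i\'{c} \cite{BBK} carried this construction over to two further $R$-matrices. They related the resulting algebras $V(R)$ to {\em FRT-operators}, the restricted solutions of
\beq\label{frt0}
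\iota_{x,y}R(x/y)\,\Lc_1(x)\Lc_2(y)=\Lc_2(y)\Lc_1(x)\,\iota_{y,x}R^*(x/y).
\eeq
For the trigonometric $R$-matrix of type $A$, FRT-operators correspond to $\phi$-coordinated $V(R)$-modules \cite[Thm.~5.2]{BBK}. For the eight-vertex $R$-matrix, they correspond to {\em generalized} $\phi$-coordinated modules \cite[Thm.~6.5]{BBK}. The latter notion carries additional truncation and associativity conditions, and \cite[Rem.~6.4]{BBK} leaves open how to enlarge $V(R)$ so that twisted modules can be used instead. In both theorems, $\sigma$-locality is imposed as an axiom, and the size of $V(R)$ is not determined. The more recent work \cite{BJK} treats the same two types of $R$-matrix, but for the Etingof--Kazhdan algebra and its deformed modules.

In this paper, $R$ and $R^*$ are arbitrary invertible solutions of the Yang--Baxter equation over $\CC(z)[[h]]$, possibly of different sizes. Section \ref{sec2} fixes the notation and lists the examples of type $A$. In Section \ref{sec3}, we attach to each subgroup $\Gamma\subset\CC^\times$ a weak quantum vertex algebra $V_\Gamma$ with an action of $\Gamma$. It is a quantum vertex algebra when the pair is unitary, and $V_{\{1\}}=V(R)$ in the two cases of \cite{BBK}. In Section \ref{sec4}, we derive the properties of FRT-operators and construct one on a space of functions.

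Section \ref{sec5} contains the main result, Theorem \ref{main}: {\em if $\Gamma$ contains the poles of the $R$-matrices and of their inverses, then the category of FRT-operators is isomorphic to the category of $\Gamma$-equivariant $\phi$-coordinated quasi $V_\Gamma$-modules.} These are modules in the standard sense, and their $\sigma$-locality is automatic. The theorem applies to trigonometric $R$-matrices of all types and to Belavin's elliptic $R$-matrices of all ranks, and it settles the question in \cite[Rem.~6.4]{BBK}. We then ask whether the two categories contain anything. For scalar multiples of meromorphic $R$-matrices, Theorem \ref{dich} shows that this depends on one scalar function $\psi$. If $\psi$ is meromorphic, then $V_\Gamma$ has a faithful module. Otherwise, every FRT-operator satisfies $\Lc_1(x)\Lc_2(y)=0$.

In Section \ref{sec6}, we compute the classical limit and the Hilbert series of $V_{\{1\}}$ in type $A$, for all normalizations congruent to $1$ modulo $h$ (Theorem \ref{structure}). We do not obtain such formulas in other types. The trigonometric algebra of \cite{BBK} turns out to deform an explicit subalgebra of an exterior algebra. In the elliptic algebra of \cite{BBK}, on the other hand, the product of any two generators is zero (Corollary \ref{collapse}). Removing a scalar factor from the $R$-matrix repairs this, and Corollary \ref{belavin} gives a nondegenerate elliptic correspondence for every $N$.

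Several ingredients come from earlier work. The formulas for the vertex operator map and the braiding are those of \cite{BK,BBK}. Two families of generators interchanged by an involution appear in \cite{BJK}, and our generators indexed by $\Gamma$ extend that device. Describing the dual of an algebra by functions goes back to Feigin and Stoyanovsky \cite{FS}. For the Yang $R$-matrix, the symmetric group action of Lemma \ref{hecke} and the argument on poles which ends the proof of Lemma \ref{tensor} are found in Gorbounov, Rim\'anyi, Tarasov and Varchenko \cite{GRTV}. The classical limit in Corollary \ref{belavin} is the reduced arc algebra of a Segre cone, studied in \cite{DFMM}.

\section{Preliminaries}\label{sec2}

In this section, we set up the calculus of $R$-matrix products and recall the examples.

Tensor products and direct sums of $\CC[[h]]$-modules are $h$-adically completed, and $U((x_1,\dots,x_n))_h$ is the completion of $U((x_1,\dots,x_n))$. A {\em functional} is a $\CC[[h]]$-linear map to $\CC[[h]]$. Functionals separate the points of a topologically free module. The symbol $\iota_{x,y}$ denotes expansion in ascending powers of $y/x$.

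An identity with denominators $u_i-u_j$ or $x_i-\gamma x_j$ is understood modulo $h^k$, for every $k$, in the module of series localized at these denominators. This module embeds into each module of iterated Laurent series, so the identity may be checked after any expansion.

\subsection{$R$-matrices and their products}

An {\em $R$-matrix} on $\CC^N$ is an invertible element $R(z)$ of $\End(\CC^N\ot\CC^N)\ot\CC(z)[[h]]$ such that
$$R_{12}(z_1)R_{13}(z_1z_2)R_{23}(z_2)=R_{23}(z_2)R_{13}(z_1z_2)R_{12}(z_1).$$
We fix $R$-matrices $R$ on $\CC^N$ and $R^*$ on $\CC^{N'}$, and put $H=\Hom(\CC^{N'},\CC^N)$. Thus $R$ acts on $H\ot H$ from the left and $R^*$ from the right.

A {\em pole of the pair} is a point of $\CC^\times$ at which the coefficient of some power of $h$ in $R^{\pm1}$ or $(R^*)^{\pm1}$ has a pole. The pair is {\em unitary} if $R_{12}(z)R_{21}(1/z)$ and $R^*_{12}(z)R^*_{21}(1/z)$ are equal to the same scalar. A scalar or a matrix is {\em meromorphic} if its entries lie in the fraction field of $\Ac=\CC[z^{\pm1}][[h]]$.

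A {\em list} is a finite sequence of distinct labels. Each label $i$ carries a tensor factor and a variable $x_i$, and we write $R_{ij}=R_{ij}(x_i/x_j)$. We denote by $IJ$ the concatenation of two lists and by $\bar I$ the reversed list. Whenever $a$, $b$ and $I'$ occur together, $a$ immediately precedes $b$ in $I$, and $I'$ is obtained from $I$ by interchanging them. Put
$$R_{I,J}=\prod_{i\in I}^{\longrightarrow}\prod_{j\in J}^{\longleftarrow}R_{ij},\qquad
R_{[I]}=\prod_{i\in I}^{\longrightarrow}\ \prod_{j\text{ after }i}^{\longrightarrow}R_{ij}.$$
Then $R_{IJ,K}=R_{I,K}R_{J,K}$ and $R_{I,JK}=R_{I,K}R_{I,J}$. Induction on the lengths turns the Yang--Baxter equation into the standard identities
\begin{gather}
R_{ab}R_{I,J}=R_{I',J}R_{ab},\qquad R_{ab}R_{J,I}=R_{J,I'}R_{ab},\label{slide}\\
R_{I,J}R_{I,K}R_{J,K}=R_{J,K}R_{I,K}R_{I,J},\label{ybe}\\
R_{[IJ]}=R_{\bar I,\bar J}R_{[I]}R_{[J]}=R_{[I]}R_{[J]}R_{I,J}.\label{half}
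\end{gather}
The same notation and identities apply to $R^*$.

Let $\Phi_I$ be series with one factor $H$ for each label of $I$. We call
\beq\label{exch}
R_{ba}\,\Phi_I=\Phi_{I'}\,R^*_{ab}
\eeq
the {\em exchange relations}.

\begin{lem}\label{basic}
\begin{enumerate}
\item Left multiplication by $R_{\bar I,\bar J}^{\pm1}$ and right multiplication by $(R^*_{I,J})^{\pm1}$ preserve the exchange relations inside $I$ and inside $J$.
\item If all exchange relations hold, then $R_{\bar J,\bar I}\,\Phi_{IJ}=\Phi_{JI}\,R^*_{I,J}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{slide}, since $b$ immediately precedes $a$ in $\bar I$. For the second, move the labels of $I$ past those of $J$ one at a time.
\end{proof}

\subsection{$R$-matrices of type $A$}\label{examples}

Let $P$ be the permutation operator, let $\varepsilon=\pm1$, and let $\hbar$ be a nonzero complex multiple of $h$.

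\begin{defn}
Let $Q(u)$ be a solution of the additive Yang--Baxter equation over $\CC((u))[[h]]$ with $Q_{12}(u)Q_{21}(-u)=1$. We say that $Q$ has {\em type} $(\varepsilon,\hbar)$ if $Q\equiv\varepsilon$ modulo $h$, and $(u+\hbar)Q(u)$ has entries in $\CC[[u,h]]$ and equals $\hbar P$ at $u=0$.
\end{defn}

In each of the following examples, $R^\circ(z)$ is a meromorphic $R$-matrix and $R^\circ(e^u)$ has type $(1,\hbar)$.

\subsubsection{The trigonometric $R$-matrix} For $q=e^{-h/2}$, let
$$R^\circ(z)=\sum_ie_{ii}\ot e_{ii}+\frac{q(1-z)}{1-q^2z}\sum_{i\ne j}e_{ii}\ot e_{jj}+\frac{1-q^2}{1-q^2z}\Big(z\sum_{i>j}+\sum_{i<j}\Big)e_{ij}\ot e_{ji};$$
see \cite{J}. Here $\hbar=-h$, and the only pole is $z=1$. The pair used in \cite{BBK} is
\beq\label{bbktrig}
R(z)=R^*(z)=\frac{e^h-z}{1-ze^h}\,R^\circ(z).
\eeq

\subsubsection{Belavin's elliptic $R$-matrix} Let $\omega=e^{2\pi i/N}$. Define $\mathsf ge_j=\omega^je_j$ and $\mathsf he_j=e_{j+1}$ for $j\in\ZZ/N\ZZ$, and put $\mathsf I_{rs}=\mathsf h^r\mathsf g^s$. With $\Theta(x)=\prod_{k\geqslant0}(1-x\nu^{Nk})(1-x^{-1}\nu^{N(k+1)})$, where $\nu^N$ is the elliptic nome, let
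\beq\label{bel}
R^\circ(z)=\frac{\Theta(e^{Nh})}{N\,\Theta(z^Ne^{Nh})}\sum_{r,s=0}^{N-1}z^r\,\frac{\Theta(\omega^s\nu^rz^Ne^h)}{\Theta(\omega^s\nu^re^h)}\ \mathsf I_{rs}\ot\mathsf I_{rs}^{-1}.
\eeq
This matrix satisfies the Yang--Baxter equation and $R^\circ_{12}(z)R^\circ_{21}(1/z)=1$; see \cite{Bel,T,RT}. Both are identities of power series in $\nu$, so we may substitute any $\nu\in h\CC[[h]]$.

The formula then shows that $R^\circ\equiv1$ modulo $h$ and that $(1-z^Ne^{Nh})R^\circ(z)$ has entries in $\Ac$. Also $R^\circ(1)=P$, because $\sum\mathsf I_{rs}\ot\mathsf I_{rs}^{-1}=NP$. Hence $\hbar=h$, and the poles lie in the group $\mu_N$ of $N$-th roots of unity. Since $\mathsf g\,\mathsf I_{rs}\,\mathsf g^{-1}=\omega^r\mathsf I_{rs}$, we have
\beq\label{clock}
R^\circ(\omega z)=\mathsf g_1R^\circ(z)\mathsf g_1^{-1}=\mathsf g_2^{-1}R^\circ(z)\mathsf g_2.
\eeq

\subsubsection{The eight-vertex $R$-matrix of \cite{BBK}} Let $q=e^{h/2}$. The pair of \cite[Sect.~2.2]{BBK}, taken from \cite{FIJKMY}, has the form
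\beq\label{bbkell}
R(z)=e^{-h/4}f(z^2)^{-1}R^\circ(z),\qquad R^*(z)=e^{-h/4}f(z^2)^{-1}R^{*\circ}(z).
\eeq
The vectors $e_1\ot e_1\pm e_2\ot e_2$ and $e_1\ot e_2\pm e_2\ot e_1$ are eigenvectors of $R^\circ(z)$, with eigenvalues
$$\frac{\alpha(\pm z^{-1})}{\alpha(\pm z)}\qquad\text{and}\qquad\frac{q\pm z}{1\pm qz}\cdot\frac{\beta(\pm z^{-1})}{\beta(\pm z)}$$
for certain $\alpha,\beta\in1+h\CC[z][[h]]$. The matrix $R^{*\circ}$ has the same form, with another nome. Hence $\hbar=h/2$, and the poles are $\pm1$. The series
$$f(z)=\frac{(z;q^4)_\infty(zq^4;q^4)_\infty}{(zq^2;q^4)_\infty^2}$$
is regarded as an element of $1+h\CC(z)[[h]]$, and it satisfies
\beq\label{feq}
f(z)f(ze^h)=\frac{1-z}{1-ze^h}.
\eeq

\section{Quantum vertex algebra $V_\Gamma$}\label{sec3}

In this section, $\Gamma$ is any subgroup of $\CC^\times$. Let $V_\Gamma$ be the topologically free associative algebra generated by the coefficients $l_{ij}^{\gamma(-r)}$ of the $N\times N'$ matrices
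$$L^\gamma(u)=\sum_{i,j}\sum_{r\geqslant1}e_{ij}\ot l_{ij}^{\gamma(-r)}u^{r-1},\qquad\gamma\in\Gamma,$$
subject to the relations
\beq\label{rel}
R_{21}(\delta\gamma^{-1}e^{u_2-u_1})\,L_1^\gamma(u_1)L_2^\delta(u_2)=L_2^\delta(u_2)L_1^\gamma(u_1)\,R^*_{12}(\gamma\delta^{-1}e^{u_1-u_2}).
\eeq
Precisely, $V_\Gamma$ is the quotient of the completed free algebra by the common kernel of all functionals which vanish on the ideal of relations. It is graded by the number of generators, $V_\Gamma=\bigoplus_nV_{\Gamma,n}$. The assignments $L^\gamma\mapsto L^{\delta\gamma}$ define automorphisms $\tau_\delta$. We write $V=V_{\{1\}}$. This is a subalgebra of $V_\Gamma$, because setting $L^\gamma=0$ for $\gamma\ne1$ gives a retraction.

Let each label $i$ carry an element $\gamma_i\in\Gamma$ and a variable $u_i$, and put $x_i=\gamma_ie^{u_i}$. Let $L_I$ be the ordered product of the $L_i^{\gamma_i}(u_i)$. By construction:
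\begin{quote}
$(*)$ An assignment $L_I\mapsto\Phi_I$ defines a $\CC[[h]]$-linear map from $V_\Gamma$ to a topologically free module if and only if the $\Phi_I$ satisfy \eqref{exch}.
\end{quote}
We write $L_I(z)$, $R_{I,J}(z)$ and $R^*_{I,J}(z)$ for the result of replacing $u_i$ by $z+u_i$ for all $i\in I$ and expanding in nonnegative powers of the $u$'s.

For the definitions of $h$-adic (weak) quantum vertex algebra we refer to \cite{Li}, and for the form of the axioms used below to \cite[Def.~4.1]{BK}.

\begin{thm}\label{qva}
The formulas
\begin{align}
Y(L_I,z)L_J&=R_{\bar I,\bar J}(z)^{-1}L_I(z)L_J,\label{Y}\\
\Sc(z)(L_I\ot L_J)&=R_{\bar I,\bar J}(z)\,(L_I\ot L_J)\,R^*_{I,J}(z)^{-1}\label{S}
\end{align}
make $V_\Gamma$ an $h$-adic weak quantum vertex algebra whose vacuum $\vac$ is the unit, and the $\tau_\delta$ are its automorphisms. If the pair is unitary, then $V_\Gamma$ is an $h$-adic quantum vertex algebra. If also $R\equiv1$ and $R^*\equiv1$ modulo $h$, it is a quantum vertex algebra in the sense of \cite{EK}.
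\end{thm}

\begin{proof}
Both maps are well defined by $(*)$ and Lemma \ref{basic}(1). They commute with the $\tau_\delta$, since only the ratios $\gamma_i/\gamma_j$ occur in the $R$-matrices. The vacuum axioms follow from $Y(\vac,z)=1$ and $Y(L_I,z)\vac=L_I(z)$.

Put
$$\Omega=\big(R_{\bar J,\bar K}(z_2)R_{\bar I,\bar K}(z_1)\big)^{-1}L_I(z_1)L_J(z_2)L_K.$$
Modulo $h^k$, its coefficients with respect to the $u$'s lie in $V_\Gamma((z_1,z_2))$. By \eqref{Y}, \eqref{ybe} and Lemma \ref{basic}(2),
\begin{align*}
Y(L_I,z_1)Y(L_J,z_2)L_K&=\iota_{z_1,z_2}R_{\bar I,\bar J}(z_1-z_2)^{-1}\,\Omega,\\
Y\big(Y(L_I,z_0)L_J,z_2\big)L_K&=R_{\bar I,\bar J}(z_0)^{-1}\,\Omega\big|_{z_1=z_2+z_0},\\
Y(L_J,z_2)Y(L_I,z_1)L_K&=\Omega\ \iota_{z_2,z_1}R^*_{I,J}(z_1-z_2)^{-1}.
\end{align*}
Fix coefficients with respect to the $u$'s, and work modulo $h^k$. After multiplication by a power of $z_1=z_0+z_2$, the first two lines agree; this is weak associativity. By \eqref{S}, inserting $\Sc(z_1-z_2)$ in the first line turns it into $\Omega\,\iota_{z_1,z_2}R^*_{I,J}(z_1-z_2)^{-1}$. This agrees with the third line after multiplication by a power of $z_1-z_2$ which does not depend on $K$; this is $\Sc$-locality.

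The translation operator $D$ acts on $L_I$ as $\sum_{i\in I}\partial/\partial u_i$, so \eqref{S} gives $[D\ot1,\Sc(z)]=-\Sc'(z)$. The Yang--Baxter equation for $\Sc$ is \eqref{ybe} for $R$ and $R^*$. Next, apply the two sides of the hexagon identity
$$\Sc(z_1)(Y(z_2)\ot1)=(Y(z_2)\ot1)\Sc_{23}(z_1)\Sc_{13}(z_1+z_2)$$
to $L_I\ot L_J\ot L_K$. We obtain $(L_I(z_2)L_J\ot L_K)(R^*_{I,K}R^*_{J,K})^{-1}$, multiplied on the left by
$$R_{\bar I,\bar J}^{-1}R_{\bar J,\bar K}R_{\bar I,\bar K}\qquad\text{and}\qquad R_{\bar I,\bar K}R_{\bar J,\bar K}R_{\bar I,\bar J}^{-1},$$
respectively. Here the pairs $(I,J)$, $(I,K)$, $(J,K)$ carry the arguments $z_2$, $z_1+z_2$, $z_1$. The two products agree by \eqref{ybe}.

Finally, for a unitary pair, $R_{\bar I,\bar J}(z)R_{\bar J,\bar I}(-z)$ and $R^*_{I,J}(z)R^*_{J,I}(-z)$ are the same scalar, so $\Sc_{21}(-z)\Sc(z)=1$. If $R\equiv1$ and $R^*\equiv1$, then $\Sc\equiv1$ modulo $h$.
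\end{proof}

For the pairs \eqref{bbktrig} and \eqref{bbkell}, $V$ is the quantum vertex algebra $V(R)$ of \cite{BBK}.

\section{FRT-operators}\label{sec4}

In this section, the $x_i$ are independent variables. The following is \cite[Def.~4.1]{BBK}, stated for an arbitrary pair.

\begin{defn}
An {\em FRT-operator} over a topologically free module $W$ is an element $\Lc(x)\in H\ot\Hom(W,W((x))_h)$ which satisfies \eqref{frt0}. A morphism of FRT-operators is a $\CC[[h]]$-linear map which intertwines them.
\end{defn}

For $I=(i_1,\dots,i_n)$, let $\Lc_I=\Lc_{i_1}(x_{i_1})\cdots\Lc_{i_n}(x_{i_n})$. Modulo $h^k$, it takes values in $W_I=W((x_{i_1}))\cdots((x_{i_n}))$. Rational functions act on $W_I$ through their expansions, and we define $\Lc_{[I]}=R_{[I]}\Lc_I$ in this way.

\begin{pro}\label{normal}
Let $\Lc$ be an FRT-operator over $W$.
\begin{enumerate}
\item The entries of $\Lc_{[I]}$ lie in $\Hom(W,W((x_{i_1},\dots,x_{i_n}))_h)$.
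\item The series $\Lc_{[I]}$ satisfy the exchange relations \eqref{exch}.
\item We have $\Lc_{[IJ]}=R_{\bar I,\bar J}\Lc_{[I]}\Lc_{[J]}=\Lc_{[J]}\Lc_{[I]}R^*_{I,J}$, where the two products are computed in $W_{IJ}$ and $W_{JI}$, respectively.
\end{enumerate}
\end{pro}

\begin{proof}
We work modulo $h^k$. By \eqref{frt0}, $R_{ab}\Lc_I=\Lc_{I'}R^*_{ab}$, so this series takes values in $W_I\cap W_{I'}$. The factors $R_{ij}$ and $R^*_{ij}$ with $\{i,j\}\ne\{a,b\}$ have the same expansions for $I$ and for $I'$. Hence, for products $X$ and $X^*$ of such factors,
\beq\label{step}
XR_{ab}\Lc_IX^*=X\Lc_{I'}R^*_{ab}X^*.
\eeq

(1) Write $I=JiK$. By \eqref{half}, $R_{[I]}=XR_{i,K}$, where $X$ is the product of the remaining factors. Repeated use of \eqref{step} gives $\Lc_{[I]}=X\Lc_{JKi}R^*_{i,K}$. Thus $\Lc_{[I]}$ takes values in $W_{JKi}$, where the powers of $x_i$ are bounded below. This holds for every $i$.

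(2) Write $I=JabK$ and $X=R_{\bar J,\bar Kba}R_{ba,\bar K}R_{[J]}R_{[K]}$. By \eqref{half} and \eqref{slide}, we have $R_{[I]}=XR_{ab}$ and $R_{[I']}=R_{ba}X$. So \eqref{step} gives $R_{ba}\Lc_{[I]}=\Lc_{[I']}R^*_{ab}$ in $W_{I'}$.

(3) The first equality is \eqref{half}. By Lemma \ref{basic}(2) and the first equality,
$$R_{\bar J,\bar I}\Lc_{[IJ]}=\Lc_{[JI]}R^*_{I,J}=R_{\bar J,\bar I}\Lc_{[J]}\Lc_{[I]}R^*_{I,J}.$$
Cancelling $R_{\bar J,\bar I}$ in $W_{JI}$ gives the second.
\end{proof}

We now construct an FRT-operator. Let $\Ac_n=\CC[x_1^{\pm1},\dots,x_n^{\pm1}][[h]]$. For $F\in H^{\ot n}\ot\Ac_n$ and a list $I$ of length $n$, let $F_I$ be $F$ placed in the tensor factors and variables of $I$. Let $\Fc_n$ consist of those $F$ for which the $F_I$ satisfy \eqref{exch}. It is a closed submodule, and $hF\in\Fc_n$ implies $F\in\Fc_n$. Therefore $\Fc=\bigoplus_{n\geqslant0}\Fc_n$ is topologically free, with $\Fc_0=\CC[[h]]$.

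\begin{pro}\label{fock}
There is an FRT-operator over $\Fc$ which kills $\Fc_0$ and maps $\Fc_{n+1}$ to $H\ot\Fc_n((x))_h$ by
\beq\label{ann}
(\Lc_j(x_j)F)_I=R_{\bar I,j}^{-1}F_{Ij},
\eeq
where the right-hand side is expanded in ascending powers of $x_j$. If $F\in\Fc_n$ and $I$ has length $n$, then $\Lc_{[I]}F=F_I$.
\end{pro}

\begin{proof}
Modulo $h^k$, the powers of $x_j$ in \eqref{ann} are bounded below, and their coefficients are Laurent polynomials. These coefficients satisfy the exchange relations inside $I$ by Lemma \ref{basic}(1). So $\Lc$ is well defined.

For $F\in\Fc_{n+2}$, put $\Omega=(R_{\bar I,1}R_{\bar I,2})^{-1}F_{I12}$. By \eqref{ybe} and \eqref{exch},
\begin{align*}
(\Lc_1\Lc_2F)_I&=(R_{12}R_{\bar I,2}R_{\bar I,1})^{-1}F_{I12}=\iota_{x_1,x_2}R_{12}^{-1}\,\Omega,\\
(\Lc_2\Lc_1F)_I&=(R_{21}R_{\bar I,1}R_{\bar I,2})^{-1}F_{I21}=\Omega\ \iota_{x_2,x_1}(R^*_{12})^{-1}.
\end{align*}
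This proves \eqref{frt0}. Iterating \eqref{ann} and using $R_{[Ij]}=R_{\bar I,j}R_{[I]}$ gives $\Lc_IF=R_{[I]}^{-1}F_I$, which is the last assertion.
\end{proof}

\section{On $V_\Gamma$-modules}\label{sec5}

In this section, $\Gamma$ is any subgroup of $\CC^\times$ which contains the poles of the pair, and $\phi(z_2,z_0)=z_2e^{z_0}$. We state the correspondence in Subsection \ref{s51}, prove it in Subsection \ref{s52}, and study faithful modules in Subsection \ref{s53}.

\subsection{Equivariant $\phi$-coordinated quasi modules}\label{s51}

Let $\CC_\Gamma[z]$ be the set of monic polynomials with all roots in $\Gamma$. The next definition is the $h$-adic form of the one in \cite{LiG} and \cite[Sect.~2.2]{JKLT}.

\begin{defn}\label{module}
A {\em $\Gamma$-equivariant $\phi$-coordinated quasi $V_\Gamma$-module} is a topologically free module $W$ with a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon V_\Gamma\to\Hom(W,W((z))_h)$ such that
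$$Y_W(\vac,z)=1,\qquad Y_W(\tau_\gamma v,z)=Y_W(v,\gamma z),$$
and such that for all $v,v'\in V_\Gamma$ and $k\geqslant1$ there is $p\in\CC_\Gamma[z]$ for which, modulo $h^k$,
\begin{gather}
p(z_1/z_2)Y_W(v,z_1)Y_W(v',z_2)\in\Hom(W,W((z_1,z_2))),\label{comp}\\
\big(p(z_1/z_2)Y_W(v,z_1)Y_W(v',z_2)\big)\big|_{z_1=z_2e^{z_0}}=p(e^{z_0})\,Y_W(Y(v,z_0)v',z_2).\label{assoc}
\end{gather}
\end{defn}

Identity \eqref{assoc} then holds for every nonzero $p$ which satisfies \eqref{comp}. To see this, multiply the two polynomials and cancel the extra factor in $W((z_2))((z_0))$. Our main result is the following.

\begin{thm}\label{main}
Let $R$ and $R^*$ be arbitrary $R$-matrices. For every FRT-operator $\Lc$ over $W$, the formula
\beq\label{YW}
Y_W(L_I,z)=\Lc_{[I]}\big|_{x_i=\gamma_ize^{u_i},\ i\in I}
\eeq
makes $W$ a $\Gamma$-equivariant $\phi$-coordinated quasi $V_\Gamma$-module. For every such module $W$,
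\beq\label{LW}
\Lc(z)=Y_W(L^1(0),z)
\eeq
is an FRT-operator over $W$. These two constructions are mutually inverse isomorphisms of categories.
\end{thm}

\begin{rem}
Let $\sigma(z)$ be given by \eqref{S} with $e^z$ replaced by $z$. By Proposition \ref{normal}(3) and \eqref{YW}, every module is {\em $\sigma$-local}: for $v,v'\in V_\Gamma$ and $k\geqslant1$, the series
$$Y_W(z_1)(1\ot Y_W(z_2))\,\iota_{z_1,z_2}\sigma(z_1/z_2)(v\ot v')\qquad\text{and}\qquad Y_W(v',z_2)Y_W(v,z_1)$$
agree modulo $h^k$ after multiplication by $p(z_1/z_2)$ for some $p\in\CC_\Gamma[z]$. For the pair \eqref{bbktrig} and $\Gamma=\{1\}$, we thus recover the correspondence of \cite[Thm.~5.2]{BBK}, and we see that its locality axiom is redundant.
\end{rem}

\begin{rem}
If $\Gamma=\mu_m$, one may take $p=(z^m-1)^r$. After replacing $z$ by $z^{1/m}$ and rescaling $z_0$, Definition \ref{module} becomes the definition of a twisted $\phi$-coordinated module. In particular, for the pair \eqref{bbkell}, the algebra $V_{\{\pm1\}}$ and its involution $\tau_{-1}$ are the extension asked for in \cite[Rem.~6.4]{BBK}. Comparing \eqref{YW} with \cite[Thm.~6.5]{BBK}, we see that the generalized modules of that paper are exactly the restrictions to $V$ of these twisted modules.
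\end{rem}

\begin{rem}
If $R$ and $R^*$ do not involve $h$, Theorems \ref{qva} and \ref{main} also hold over $\CC$, with the same proofs. This covers trigonometric $R$-matrices at numerical values of $q$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}\label{s52}

\begin{lem}
Formula \eqref{YW} defines a module in the sense of Definition \ref{module}.
\end{lem}

\begin{proof}
The substitution in \eqref{YW} is defined by Proposition \ref{normal}(1). It gives a map on $V_\Gamma$ by Proposition \ref{normal}(2) and $(*)$. The vacuum and equivariance conditions are clear. By Proposition \ref{normal}(3),
$$Y_W(L_I,z_1)Y_W(L_J,z_2)=\iota_{z_1,z_2}\big(R_{\bar I,\bar J}^{-1}\Lc_{[IJ]}\big)\big|_{x_i=\gamma_iz_1e^{u_i},\ x_j=\gamma_jz_2e^{u_j}}.$$
Modulo $h^k$, each coefficient with respect to the $u$'s is a finite sum of elements of $\Hom(W,W((z_1,z_2)))$, multiplied by rational functions of $z_1/z_2$ with poles in $\Gamma\cup\{0,\infty\}$. This gives \eqref{comp}. Clearing these denominators and setting $z_1=z_2e^{z_0}$, we obtain the coefficient of
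$$p(e^{z_0})\,R_{\bar I,\bar J}(z_0)^{-1}\,Y_W(L_I(z_0)L_J,z_2).$$
By \eqref{Y}, this is \eqref{assoc}.
\end{proof}

From now on, let $W$ be any module. Taking $v'=\vac$ in \eqref{assoc} gives
\beq\label{transl}
Y_W(L_I(z_0),z)=Y_W(L_I,ze^{z_0}).
\eeq

\begin{lem}
Formula \eqref{LW} defines an FRT-operator.
\end{lem}

\begin{proof}
We work modulo $h^k$. Choose $p\in\CC_\Gamma[z]$ such that \eqref{comp} holds for all pairs of entries of $L^1(0)$ and the entries of $p(z)R(z)$ are Laurent polynomials. Then
$$G(z_1,z_2)=p(z_1/z_2)^2\,\iota_{z_1,z_2}R(z_1/z_2)\,\Lc_1(z_1)\Lc_2(z_2)$$
has entries in $\Hom(W,W((z_1,z_2)))$.

Let $\gamma\in\Gamma$. By equivariance, $Y_W(L^\gamma(0),z)=\Lc(\gamma z)$. So \eqref{comp} holds for the entries of $L^\gamma(0)$ and $L^1(0)$ with the polynomial $p(\gamma z)$. By \eqref{assoc} and \eqref{Y},
\beq\label{G}
G(\gamma ze^{z_0},z)=p(\gamma e^{z_0})^2\,Y_W\big(L_1^\gamma(z_0)L_2^1(0),z\big).
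\eeq
The last factor contains no negative powers of $z_0$. For $w\in W$, the homogeneous components of $Gw$ are Laurent polynomials. By \eqref{G}, they vanish along $z_1=\gamma z_2$ at least to the order of $p(z_1/z_2)^2$.

All roots of $p$ lie in $\Gamma$, so each component is divisible by $p(z_1/z_2)^2$. Exact division of a homogeneous Laurent polynomial by $z_1-\gamma z_2$ does not lower the least exponent of either variable. Hence $G=p(z_1/z_2)^2F$, where $F$ has entries in $\Hom(W,W((z_1,z_2)))$. Cancelling $p^2$ in $W((z_1))((z_2))$, we get
\beq\label{F}
F_{12}(z_1,z_2)=\iota_{z_1,z_2}R_{12}(z_1/z_2)\,\Lc_1(z_1)\Lc_2(z_2).
\eeq

By \eqref{G} for $\gamma=1$ and \eqref{transl}, we have $F_{12}(ze^{u_1},ze^{u_2})=Y_W(L_1^1(u_1)L_2^1(u_2),z)$. This substitution is injective on $W((z_1,z_2))$, so \eqref{rel} implies
$$R_{21}(z_2/z_1)F_{12}(z_1,z_2)=F_{21}(z_2,z_1)R^*_{12}(z_1/z_2).$$
Expand this identity in $W((z_2))((z_1))$, substitute \eqref{F} for $F_{21}$, and cancel $R_{21}$. We find
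$$F_{12}(z_1,z_2)=\Lc_2(z_2)\Lc_1(z_1)\,\iota_{z_2,z_1}R^*_{12}(z_1/z_2).$$
Together with \eqref{F}, this is \eqref{frt0}.
\end{proof}

It remains to compare the two constructions. Formula \eqref{YW} for a single label shows that \eqref{LW} recovers $\Lc$. Conversely, suppose that two module structures on $W$ give the same $\Lc$. By equivariance, they agree on the entries of every $L^\gamma(0)$. If they agree on $v$ and $v'$, then by \eqref{assoc} they agree on the coefficients of $Y(v,z)v'$. By \eqref{Y} with $u_i=0$,
$$L_i^{\gamma_i}(z)L_J=R_{i,\bar J}(z)\big|_{u_i=0}\ Y(L_i^{\gamma_i}(0),z)L_J,$$
so induction on the length shows that they agree on $V_\Gamma$. Finally, by \eqref{YW} and \eqref{LW}, a map intertwines the operators $\Lc$ if and only if it intertwines the maps $Y_W$. This proves Theorem \ref{main}. \qed

\subsection{Faithful modules}\label{s53}

A module $W$ is {\em faithful} if $Y_W(\cdot,z)$ is injective. Suppose that
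\beq\label{psi}
R=\rho R^\circ,\qquad R^*=\rho^*R^{*\circ},\qquad\text{and put}\qquad\psi(z)=\frac{\rho^*(z)}{\rho(1/z)},
\eeq
where $\rho$ and $\rho^*$ are invertible elements of $\CC(z)[[h]]$. Then \eqref{exch} is equivalent to
\beq\label{exch2}
R^\circ_{ba}\,\Phi_I=\psi(x_a/x_b)\,\Phi_{I'}\,R^{*\circ}_{ab}.
\eeq

\begin{thm}\label{dich}
Suppose that $R^\circ$ and $R^{*\circ}$ are meromorphic.
\begin{enumerate}
\item If $\psi$ is not meromorphic, then the FRT-operators over $W$ are exactly the elements of $H\ot\Hom(W,W((x))_h)$ which satisfy $\Lc_1(x)\Lc_2(y)=0$.
\item If $\psi$ is meromorphic, then $\Fc$ is a faithful $V_\Gamma$-module. If the pair is also unitary, then $\Fc_n$ has rank $(NN')^n$ over $\Ac_n^{\Sn}$, and $\Lc_1(x_1)\cdots\Lc_n(x_n)\ne0$ on $\Fc$ for every $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Lc$ be an FRT-operator, $w\in W$, and $\lambda$ a functional on $W$. By Proposition \ref{normal}, each homogeneous component $F$ of $\lambda(\Lc_{[12]}w)$ lies in $H^{\ot2}\ot\Ac_2$ and satisfies \eqref{exch2}. If $F\ne0$, put $x_2=1$ and compare a nonzero entry on the two sides. This expresses $\psi$ as a quotient of meromorphic functions, which is impossible. Hence $\Lc_{[12]}=0$, and so $\Lc_1\Lc_2=0$. The converse is obvious.

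(2) After multiplication by a common denominator from $\Ac$, the relations \eqref{exch2} have coefficients in $\Ac_n$. Thus $\Fc_n$ is the kernel of a map
$$\partial\colon H^{\ot n}\ot\Ac_n\to(H^{\ot n}\ot\Ac_n)^{\oplus(n-1)}$$
of finitely generated modules over the Noetherian ring $\Ac_n^{\Sn}$.

Let $Z\subset\Gamma^n$ be finite and $\Sn$-stable. Complete at the ideal of symmetric functions which vanish at the points $h=0$, $x\in Z$. Through $x_i=\gamma_ie^{u_i}$, the completion of $\Ac_n$ is $\prod_{\gamma\in Z}\CC[[u_1,\dots,u_n,h]]$. The kernel of the completed map consists of the power series solutions of \eqref{exch} indexed by $Z$. Completion is exact, so $\Fc_n$ is dense in this kernel.

Now let $0\ne v\in V_\Gamma$. Choose a component $v_n\in V_{\Gamma,n}$, a functional $\lambda$ and an integer $k$ with $\lambda(v_n)\not\equiv0$ modulo $h^k$. Modulo $h^k$, the element $v_n$ involves finitely many coefficients of the $L_I$, with $(\gamma_i)$ in some set $Z$ as above. The series $\lambda(L_I)$ satisfy \eqref{exch}. By density, there is $F\in\Fc_n$ whose expansions $F_I|_{x_i=\gamma_ie^{u_i}}$ agree with them, modulo $h^k$, on all of these coefficients. By \eqref{YW} and Proposition \ref{fock}, the $\Fc_0$-component of $Y_\Fc(v,z)F$ takes the value $\lambda(v_n)$ at $z=1$, modulo $h^k$. So $\Fc$ is faithful.

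Suppose that the pair is unitary. The operators $F_I\mapsto R_{ba}^{-1}F_{I'}R^*_{ab}$ preserve $H^{\ot n}\ot\Frac\Ac_n$. They are involutions, and they satisfy the braid relations by the Yang--Baxter equation. So they define a semilinear action of $\Sn$. By Galois descent, its invariants have dimension $(NN')^n$ over $\Frac\Ac_n^{\Sn}$. Every invariant becomes an element of $\Fc_n$ after multiplication by a symmetric denominator. This gives the rank, and the last assertion follows from $\Lc_{[I]}F=F_I$.
\end{proof}

\section{On the structure of $V$ in type $A$}\label{sec6}

In this section, we assume \eqref{psi} with $\rho,\rho^*\in1+h\CC(z)[[h]]$, and we assume that $R^\circ(e^u)$ and $R^{*\circ}(e^u)$ both have type $(1,\hbar)$. This covers all examples of Subsection \ref{examples}. We write $V_n=V_{\{1\},n}$ and identify $H$ with $E\ot E'$, where $E=\CC^N$ and $E'=\CC^{N'}$.

\subsection{Classical limit}

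Let $\Kc_1$ be the fraction field of the factorial ring $\CC[[u,h]]$. Every $\chi\in\Kc_1$ with $\chi(u)\chi(-u)=1$ can be written as
\beq\label{xi}
\chi(u)=\frac{\xi(u)}{\xi(-u)},\qquad\xi\in\{\xi_0,\,u\xi_0\},
\eeq
where $\xi_0(u)$ and $\xi_0(-u)$ are coprime elements of $\CC[[u,h]]$. Indeed, writing $\chi$ in lowest terms gives $\chi=\eta(u)\xi_0(u)/\xi_0(-u)$, where $\eta$ is a unit with $\eta(u)\eta(-u)=1$. Its constant term is $\pm1$, and $\eta(u)=\pm(1\pm\eta(u))/(1\pm\eta(-u))$. So $\eta$ can be absorbed into $\xi$. The {\em degree} of $\chi$ is the order of vanishing at $u=0$ of $\xi$ modulo $h$.

Fix $n$, and put $\Delta=\prod_{i<j}(u_i-u_j)$ and $\bar\Lambda=\CC[[u_1,\dots,u_n]]^{\Sn}$. Let $\pi_i$ interchange both the tensor factors and the variables $i$ and $i+1$. Let $\Sym(E)$ and $\Alt(E)$ be the subspaces of $E^{\ot n}[[u_1,\dots,u_n]]$ on which all $\pi_i$ act as $1$ and $-1$, respectively. They are free $\bar\Lambda$-modules. Their Hilbert series $\mathsf S_{n,N}(t)$ and $\mathsf A_{n,N}(t)$ are given by
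$$\sum_n\mathsf S_{n,N}\,y^n=\prod_{r\geqslant0}(1-yt^r)^{-N},\qquad\sum_n\mathsf A_{n,N}\,y^n=\prod_{r\geqslant0}(1+yt^r)^N.$$
Write $(t)_n=\prod_{r=1}^n(1-t^r)$, and let $l_{ij}^{1(-r)}$ have degree $r-1$. Evaluation on $L_{(1,\dots,n)}$ embeds $(V_n/hV_n)^*$ into $H^{\ot n}[[u_1,\dots,u_n]]$.

\begin{thm}\label{structure}
\begin{enumerate}
\item If $\psi(e^u)\notin\Kc_1$ or $\psi(z)\psi(1/z)\ne1$, then $V_n=0$ for all $n\geqslant2$.
\item Otherwise, let $\kappa$ be the element of $\{0,1,2\}$ closest to the order of $\psi(e^u)$ along $u+\hbar$, and let $d$ be the degree of
$$\chi(u)=\psi(e^u)\Big(\frac{\hbar-u}{\hbar+u}\Big)^\kappa.$$
Then the dual and the Hilbert series of $V_n/hV_n$ are as follows:
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\kappa&(V_n/hV_n)^*&\text{Hilbert series}\\\hline
0&\Delta^d\cdot\Sym(E)\ot_{\bar\Lambda}\Sym(E')&t^{d\binom n2}\,(t)_n\,\mathsf S_{n,N}\,\mathsf S_{n,N'}\\
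1&\Delta^d\cdot\Alt(E\ot E')&t^{d\binom n2}\,\mathsf A_{n,NN'}\\
2&\Delta^d\cdot\Alt(E)\ot_{\bar\Lambda}\Alt(E')&t^{d\binom n2}\,(t)_n\,\mathsf A_{n,N}\,\mathsf A_{n,N'}
\end{array}$$
The tensor products are embedded into $H^{\ot n}[[u_1,\dots,u_n]]$ by multiplication.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{structure}}

Let $\Oc=\CC[[u_1,\dots,u_n,h]]$, $\Lambda=\Oc^{\Sn}$, $\Kc=\Frac\Oc$ and $u_{ij}=u_i-u_j$. Let $S(u)$ be a solution of the Yang--Baxter equation on a space $U$, with entries in $\Kc_1$ and with $S_{12}(u)S_{21}(-u)=1$. The operators
$$s_i=S_{i,i+1}(u_{i,i+1})\,\pi_i$$
define a semilinear action of $\Sn$ on $U^{\ot n}\ot\Kc$. Let $M(S)$ be the $\Lambda$-module of invariants which lie in $U^{\ot n}\ot\Oc$. Since $hF\in M(S)$ implies $F\in M(S)$ for $F\in U^{\ot n}\ot\Oc$, the quotient $\overline M(S)=M(S)/hM(S)$ embeds into $U^{\ot n}[[u_1,\dots,u_n]]$.

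\begin{lem}\label{scalar}
Let $\chi$ and $\xi$ be as in \eqref{xi}. Suppose that $S(0)=P$ and that $S$ has no pole along any prime factor of $\xi$. Then $M(\chi S)=\Xi\cdot M(S)$, where $\Xi=\prod_{i<j}\xi(u_{ij})$.
\end{lem}

\begin{proof}
Multiplication by $\Xi$ intertwines the actions attached to $S$ and $\chi S$. The $\xi(u_{ij})$ are pairwise coprime, as one sees modulo $h$. So it suffices to show that every $X\in M(\chi S)$ is divisible by each $\xi(u_{ij})$.

Let $j=i+1$. The equation $X=(\chi S)_{ij}(u_{ij})\pi_iX$ shows that $\xi_0(u_{ij})$ divides $X$. If $u$ divides $\xi$, then $\chi(0)=-1$, and the same equation reads $X=-X$ at $u_{ij}=0$. So $\xi(u_{ij})$ divides $X$.

For $j>i+1$, use $X=(\chi S)_{j-1,j}(u_{j-1,j})\pi_{j-1}X$. By induction, $\xi(u_{ij})$ divides $\pi_{j-1}X$, and it is coprime to the denominators of $(\chi S)(u_{j-1,j})$.
\end{proof}

\begin{lem}\label{hecke}
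Let $Q$ on $E$ have type $(\varepsilon,\hbar)$. Then $M(Q)$ is free of rank $N^n$ over $\Lambda$, and $\overline M(Q)$ is $\Sym(E)$ for $\varepsilon=1$ and $\Alt(E)$ for $\varepsilon=-1$. Moreover, let $B$ be the square matrix whose columns form a basis of $M(Q)$, and let $\Delta_\hbar=\prod_{i<j}(u_{ij}-\hbar)$. Then $\Delta_\hbar B^{-1}$ has entries in $\Oc$.
\end{lem}

\begin{proof}
Consider the elements
$$T_i=1+\frac{u_{i,i+1}+\hbar}{u_{i,i+1}}\,(s_i-1)$$
of the skew group algebra $\Kc\rtimes\Sn$. They satisfy the Coxeter relations of $\Sn$; this is the standard realization of the graded Hecke algebra \cite{Lus}.

For $F\in E^{\ot n}\ot\Oc$, the series $(u_{i,i+1}+\hbar)(s_i-1)F$ is regular and vanishes at $u_{i,i+1}=0$. So the $T_i$ define a $\Lambda$-linear action of $\Sn$ on $E^{\ot n}\ot\Oc$. Its invariants are $M(Q)$, and $T_i\equiv\varepsilon\pi_i$ modulo $h$. By averaging, $M(Q)$ is a direct summand of a free module over the local ring $\Lambda$, hence free, and its reduction is as stated. By Galois descent, its rank is $N^n$ and $B$ is invertible over $\Kc$.

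The element $\Sigma=\sum_wT_w$ satisfies $T_i\Sigma=\Sigma$, hence $s_i\Sigma=\Sigma$. So $\Sigma=(\sum_ws_w)\,c$ for some $c\in\Kc$. The coefficient of the longest element shows that $c=\Delta_\hbar/\Delta$. Let $F=By\in E^{\ot n}\ot\Oc$ and $g\in\Oc$. Then
$$\Sigma(gF)=B\sum_ww\big(g\,\Delta_\hbar y/\Delta\big)$$
lies in $M(Q)$, so the sum has entries in $\Lambda$. The $\Lambda$-bilinear form $\sum_ww(gg'/\Delta)$ on $\Oc$ is perfect \cite{Dem}. Therefore $\Delta_\hbar y$ has entries in $\Oc$.
\end{proof}

\begin{lem}\label{tensor}
Let $Q$ and $Q'$ have the same type $(\varepsilon,\hbar)$, and let $1_C$ be the identity $R$-matrix on a finite-dimensional space $C$. Then multiplication gives an isomorphism
$$M(Q)\ot_\Lambda M(Q')\ot_\Lambda M(1_C)\cong M(Q\ot Q'\ot1_C).$$
\end{lem}

\begin{proof}
Let $B$ and $B'$ be as in Lemma \ref{hecke}. Every $X\in M(Q\ot Q'\ot1_C)$ is uniquely of the form $(B\ot B')c$, where the entries of $c$ are $\Sn$-invariant elements of $C^{\ot n}\ot\Kc$. By Lemma \ref{hecke}, $\Delta_\hbar^2c$ is regular. Applying the longest permutation, we see that $\Delta_{-\hbar}^2c$ is regular too. Since $\Delta_\hbar$ and $\Delta_{-\hbar}$ are coprime, $c$ is regular, so its entries lie in $M(1_C)$.
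\end{proof}

If $Q$ has type $(\varepsilon,\hbar)$, then so does its transpose $Q^t$. Moreover, $Q(u)^{-1}=Q_{21}(-u)$ has type $(\varepsilon,-\hbar)$, and
$$Q^\vee(u)=\frac{\hbar+u}{\hbar-u}\,Q(u)$$
has type $(-\varepsilon,-\hbar)$.

\begin{lem}\label{mixed}
If $Q$ on $E$ has type $(1,\hbar)$ and $Q'$ on $E'$ has type $(-1,-\hbar)$, then $\overline M(Q\ot Q')=\Alt(E\ot E')$.
\end{lem}

\begin{proof}
The matrix $\widetilde Q=(Q'^{\,t})^{-1}$ has type $(-1,\hbar)$. Let $s_i,T_i$ and $\tilde s_i,\widetilde T_i$ be the operators attached to $Q$ and $\widetilde Q$. Regard $X\in(E\ot E')^{\ot n}\ot\Oc$ as an $\Oc$-linear map $E'^{\ot n}\ot\Oc\to E^{\ot n}\ot\Oc$. Then $X\in M(Q\ot Q')$ if and only if $s_iX=X\tilde s_i$ for all $i$. Both matrices have the same $\hbar$, so
\beq\label{semi}
T_iX-X\widetilde T_i=\frac{u_{i,i+1}+\hbar}{u_{i,i+1}}\,(s_iX-X\tilde s_i).
\eeq

Let $P_w$ denote the permutations of the tensor factors, and define
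$$\jmath=\frac1{n!}\sum_w\operatorname{sgn}(w)\,\widetilde T_wP_w^{-1}\colon E'^{\ot n}\to E'^{\ot n}\ot\Oc.$$
Then $\widetilde T_i\jmath=-\jmath P_{i,i+1}$, and $\jmath$ is the identity modulo $h$. So $\jmath$ sends a basis to an $\Oc$-basis. The map \eqref{semi} is semilinear, so it vanishes if and only if it vanishes on the image of $\jmath$.

Thus $X\mapsto X\jmath$ identifies $M(Q\ot Q')$ with the set of linear maps $X'\colon E'^{\ot n}\to E^{\ot n}\ot\Oc$ such that $T_iX'=-X'P_{i,i+1}$. These are the invariants of a $\CC[[h]]$-linear action of $\Sn$. Taking invariants commutes with reduction modulo $h$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Put $Q=R^\circ(e^u)$ and $Q'=R^{*\circ}(e^u)^t$. By $(*)$ and \eqref{exch2}, the functionals on $V_n$ are the elements $X\in H^{\ot n}\ot\Oc$ such that
\beq\label{dual}
X=\psi(e^{u_{i,i+1}})\,(Q\ot Q')_{i,i+1}(u_{i,i+1})\,\pi_iX\qquad\text{for all }i.
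\eeq

(1) Suppose that there is a solution $X\ne0$ for $n=2$. Applying \eqref{dual} twice gives $\psi(z)\psi(1/z)=1$. Comparing a nonzero entry on the two sides gives $g\,\psi(e^{u_{12}})=g'$ with $g,g'\in\CC[[u_{12},u_2,h]]$ and $g\ne0$. Taking the coefficient of a suitable power of $u_2$, we get $\psi(e^u)\in\Kc_1$. Hence, under the hypothesis of (1), we have $V_2=0$, and then $V_n=0$ for all $n\geqslant2$.

(2) Let
$$S^{(0)}=Q\ot Q',\qquad S^{(1)}=Q\ot Q'^{\vee},\qquad S^{(2)}=Q^\vee\ot Q'^{\vee}.$$
By \eqref{dual}, the functionals on $V_n$ form the module $M(\chi S^{(\kappa)})$, and $S^{(\kappa)}(0)=P$. For $\kappa=0$, $1$, $2$, the matrix $S^{(\kappa)}$ can have poles only along $u+\hbar$, $u\pm\hbar$, $u-\hbar$, respectively. The orders of $\chi$ along $u+\hbar$ and $u-\hbar$ are opposite. By the choice of $\kappa$, the function $\chi$ therefore vanishes along none of the possible poles of $S^{(\kappa)}$. So Lemma \ref{scalar} gives $M(\chi S^{(\kappa)})=\Xi\cdot M(S^{(\kappa)})$.

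Since $\chi\equiv(-1)^\kappa$ modulo $h$, the reduction of $\xi$ is $u^d$ times an even unit. So the reduction of $\Xi$ is $\Delta^d$ times a unit of $\bar\Lambda$. As $V_n$ is topologically free, we conclude that
$$(V_n/hV_n)^*=\Delta^d\cdot\overline M(S^{(\kappa)}).$$
For $\kappa=0,2$, apply Lemma \ref{hecke} and Lemma \ref{tensor} with $C=\CC$. For $\kappa=1$, apply Lemma \ref{mixed}. The Hilbert series follow because $\Sym$ and $\Alt$ are free over $\bar\Lambda$, whose Hilbert series is $1/(t)_n$.
\end{proof}

\subsection{Applications of Theorem \ref{structure}}

Below, $a_i(u)$, $b_j(u)$ and $c_s(u)$ are power series in $u$ whose coefficients are independent generators.

\begin{kor}\label{trig}
For the trigonometric pair \eqref{bbktrig}, $V$ has a faithful module, and $V_n/hV_n$ has Hilbert series $(t)_n\,\mathsf A_{n,N}^2$. The assignment $l_{ij}(u)\mapsto a_i(u)b_j(u)$, where $l_{ij}(u)$ are the entries of $L^1(u)$, embeds the algebra $V/hV$ into the exterior algebra on the coefficients of the $a_i(u)$ and $b_j(u)$.
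\end{kor}

\begin{proof}
Here $\psi(z)=(e^h-z)^2/(1-ze^h)^2$ is meromorphic, so Theorem \ref{dich}(2) applies. Since $\hbar=-h$, we have $\kappa=2$, and $\chi$ is a unit with constant term $1$. So $d=0$.

An element of length $n$ in the free algebra maps to zero in the exterior algebra if and only if it is annihilated by all products of an element of $\Alt(E)$ and an element of $\Alt(E')$. By Theorem \ref{structure}, this happens exactly when it vanishes in $V_n/hV_n$.
\end{proof}

\begin{kor}\label{collapse}
For the eight-vertex pair \eqref{bbkell}, we have $V_n=0$ for all $n\geqslant2$, and every FRT-operator satisfies $\Lc_1(x)\Lc_2(y)=0$. In particular, the quantum determinant of \cite[Sect.~7]{BBK} is zero. For the pair $(R^\circ,R^{*\circ})$, by contrast, $\kappa=d=0$ and $V_{\{\pm1\}}$ has a faithful module.
\end{kor}

\begin{proof}
Here $\Psi(u)=\psi(e^u)=f(e^{-2u})/f(e^{2u})$. By \eqref{feq},
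$$\Psi(u)\,\Psi(u+h/2)=\frac{\sinh^2(u+h/2)}{\sinh^2u}.$$
Suppose that $\Psi\in\Kc_1$, and let $m_j$ be its order along $u+jh/2$ for $j\in\ZZ$. Only finitely many $m_j$ are nonzero, and
$$m_j+m_{j-1}=2\delta_{j1}-2\delta_{j0}.$$
Multiplying by $(-1)^j$ and summing over $j$ gives $0=-4$. Hence $\Psi\notin\Kc_1$, and in particular $\psi$ is not meromorphic. Now apply Theorems \ref{structure}(1) and \ref{dich}(1). For the pair $(R^\circ,R^{*\circ})$ we have $\psi=1$.
\end{proof}

This does not contradict the theorems of \cite{BBK}. Nor does it concern the elliptic algebra of \cite{FIJKMY}, whose defining relation expands both $R$-matrices in the same way. It shows that \eqref{frt0} requires a different normalization. The next corollary provides one for every $N$.

\begin{kor}\label{belavin}
Let $N\geqslant2$, and let $R$ and $R^*$ be the matrices \eqref{bel} for any two values $\nu,\nu^*\in h\CC[[h]]$.
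\begin{enumerate}
\item $V_{\mu_N}$ is a quantum vertex algebra in the sense of \cite{EK}. Its $\mu_N$-equivariant $\phi$-coordinated quasi modules are exactly the FRT-operators, and $\Fc$ is a faithful one.
\item $V_{\mu_N}/hV_{\mu_N}$ is isomorphic to the subalgebra of the polynomial algebra generated by the coefficients of $a_i(u)b_j(u)c_s(u)$, where $1\leqslant i,j,s\leqslant N$. Its component of length $n$ has Hilbert series $(t)_n^2\,\mathsf S_{n,N}^3$.
\end{enumerate}
\end{kor}

\begin{proof}
The first assertion follows from Theorems \ref{qva}, \ref{main} and \ref{dich}, with $\psi=1$.

By \eqref{clock}, any two of the matrices $\mathsf g^{-s}L^{\omega^s}(u)\mathsf g^s$ satisfy \eqref{rel} with the $R$-matrices evaluated at $\gamma=\delta=1$. Regard $s$ as an index for a basis of $C=\CC^N$. Then the functionals on $V_{\mu_N,n}$ form the module $M(Q\ot Q'\ot1_C)$, where $Q=R(e^u)$ and $Q'=R^*(e^u)^t$. By Lemmas \ref{hecke} and \ref{tensor}, its reduction is
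$$\Sym(E)\ot_{\bar\Lambda}\Sym(E')\ot_{\bar\Lambda}\Sym(C).$$
This gives the Hilbert series, and the description of the algebra follows as in the proof of Corollary \ref{trig}.
\end{proof}

\end{document}
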